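# Tight bounds for closeness testing of histograms and in the $\mathcal A_k$ distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to absolute constants and for all $n,k,\varepsilon$, the number of samples needed to test whether two $k$-histograms on $[n]$ are equal or $\varepsilon$-far in $\ell_1$. In some parameter ranges this improves both the best known upper bound and the best known lower bound by polynomial factors in $k$. We also determine the sample complexity of closeness testing in the $\mathcal A_k$ distance on $[n]$, removing all extra logarithmic factors from the main theorem of Diakonikolas, Kane and Nikishkin (2017). The two answers differ, so the standard reduction from histogram testing to $\mathcal A_k$ testing is not optimal.

## 1. Introduction

A *$k$-histogram* is a distribution on $[n]$ that is constant on each part of some partition of $[n]$ into at most $k$ intervals. The distance $\|p-q\|_{\mathcal A_k}$ is the maximum of $\sum_I|p(I)-q(I)|$ over all such partitions.

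A closeness tester draws samples from unknown distributions $p,q$. With probability at least $2/3$, it must accept if $p=q$ and reject if $p$ and $q$ are far. We study two optimal sample sizes:

- $S_{\rm hist}(n,k,\varepsilon)$, where $p,q$ are $k$-histograms with unknown partitions, and far means $\|p-q\|_1\ge\varepsilon$.
- $S_{\mathcal A}(n,k,\varepsilon)$, where $p,q$ are arbitrary, and far means $\|p-q\|_{\mathcal A_k}\ge\varepsilon$.

Unless stated otherwise, $2\le k\le n$ and $0<\varepsilon\le1$. We write
$$L=\log_2(2n/k)\ge 1 .$$
All implied constants are absolute.

### Previous results

For arbitrary distributions on $k$ points, the complexity is $\Theta(k^{2/3}/\varepsilon^{4/3}+\sqrt k/\varepsilon^2)$ [CDVV14]. This is a lower bound for both problems.

Diakonikolas, Kane and Nikishkin [DKN15, Theorem 1] proved, for every $n$,
$$S_{\mathcal A}=O\big(k^{4/5}/\varepsilon^{6/5}+\sqrt k/\varepsilon^2\big). \tag{1}$$
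In [DKN17, Theorem 1.1 and Proposition 2.1] they proved two further upper bounds:
$$O\Big(\frac{k^{2/3}L^{4/3}\log k}{\varepsilon^{4/3}}+\frac{\sqrt k\log^2k\,\log\log k}{\varepsilon^2}\Big),\qquad O\Big(\Big(\frac{k^{2/3}L^{4/3}}{\varepsilon^{4/3}}+\frac{\sqrt k\,L^2}{\varepsilon^2}\Big)\log (2L)\Big).$$
These bounds also apply to $S_{\rm hist}$, because $\|p-q\|_1=\|p-q\|_{\mathcal A_{2k}}$ for $k$-histograms.

For small $\varepsilon$, [DKN17, Theorem 1.2] gives
$$S_{\mathcal A}=\Omega\big(\min\{k^{2/3}L^{4/3}/\varepsilon^{4/3},\ k^{4/5}/\varepsilon^{6/5}\}\big).$$
It also gives a lower bound of order $m=\min\{k^{2/3}L^{1/3}/\varepsilon^{4/3},\ k^{4/5}/\varepsilon^{6/5}\}$ for histograms with $O(k+m)$ pieces. That bound applies to $S_{\rm hist}$ when $m=O(k)$.

Later work, such as [DKL23], treats higher dimensions. To my knowledge, the bounds above are still the best known in one dimension.

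### New results

**Theorem 1 (histograms).** $S_{\rm hist}(n,k,\varepsilon)=\Theta\big(M+\sqrt k/\varepsilon^2\big)$, where
$$M=\min\left\{\frac{k^{2/3}L^{2/3}}{\varepsilon^{4/3}},\ \ \frac{k^{3/4}L^{1/2}}{\varepsilon},\ \ \frac{k^{4/5}}{\varepsilon^{6/5}},\ \ \frac{k^{5/6}}{\varepsilon}\right\}.$$
The upper bound holds even if $p$ and $q$ are only within $\ell_1$ distance $\varepsilon/20$ of $k$-histograms. For $k$-histogram densities on $[0,1]$, the same statement holds with $L=\infty$.

**Theorem 2 ($\mathcal A_k$ distance).** $S_{\mathcal A}(n,k,\varepsilon)=\Theta\big(M_{\mathcal A}+\sqrt k/\varepsilon^2\big)$, where
$$M_{\mathcal A}=\min\left\{\frac{k^{2/3}L^{4/3}}{\varepsilon^{4/3}},\ \ \frac{k^{4/5}}{\varepsilon^{6/5}}\right\}.$$

Both bounds in Theorem 1 are new, as is the upper bound in Theorem 2. The lower bound in Theorem 2 is due to [DKN17]; we include a short proof.

The following examples compare bounds on $S_{\rm hist}$.

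| Parameters | Previous lower bound | Previous upper bound | Theorem 1 |
|---|---|---|---|
| $n=k^2$, $\varepsilon$ constant | $k^{2/3}\log^{1/3}k$ | $k^{2/3}\log^{4/3}k\,\log\log k$ | $k^{2/3}\log^{2/3}k$ |
| $L=k^{1/10}$, $\varepsilon$ constant | $k^{7/10}$ | $k^{4/5}$ | $k^{11/15}$ |
| $n\ge2^k$, $\varepsilon=k^{-1/4}$ | $k$ | $k^{11/10}$ | $k^{13/12}$ |

The introduction of [DKN17] says that the $k^{4/5}/\varepsilon^{6/5}$ bound is tight for $k$-histograms as $n\to\infty$. Theorem 1 shows that this fails for $k^{-3/8}\ll\varepsilon\ll k^{-1/6}$. Their formal theorem is not contradicted, since in this range its instances have many more than $k$ pieces.

### Ideas and credit

For Theorem 2 we combine all dyadic scales, of both position and sample rank, into one weighted quadratic statistic. This avoids a union bound over scales. The basic statistic is from [CDVV14]. Using samples to split the domain into light parts is from [DKN15, DK16]. Combining dyadic scales in a single test appears in [DKP19, DKL23].

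Theorem 1 uses two further properties of histograms.

1. A constant fraction of the discrepancy lies on $O(k)$ dyadic intervals, rather than $O(kL)$.
2. After cutting the domain at $m$ sample points, the density is constant on all but $O(k)$ cells. Subdividing each cell evenly therefore reduces the expected number of collisions among $m$ fresh samples from $O(m)$ to $O(\min\{m,k\})$.

Inside the resulting bins we use either the quadratic statistic or a localized version of the adjacent-pairs (runs) statistic of [DKN15].

The lower bounds follow the block-and-mask design of [DK16, DKN17]. We treat the number of masks as a free parameter and use a histogram gadget whose pair correlations telescope.

## 2. Preliminaries

For the upper bounds, replace each sample $i$ by a uniform point of $(i-1,i]$. Then $p,q$ become densities on $(0,n]$. This preserves $\ell_1$ distances, the histogram property, and the masses of intervals with integer endpoints. Put
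$$\mu=(p+q)/2,\qquad \delta=(p-q)/2 .$$

A *$(K,\alpha)$-witness* is a family of at most $K$ disjoint intervals $I$ with $\sum_I|\delta(I)|\ge\alpha$. A *layer* is a finite family $\mathcal F$ of disjoint intervals, and we set
$$\Phi(\mathcal F)=\sum_{S\in\mathcal F}\mu(S)^2 .$$
Splitting or shrinking members of $\mathcal F$ does not increase $\Phi$.

A *labelled sample of rate $s$* consists of $\mathrm{Poi}(s)$ independent pairs $(x_a,\sigma_a)$. Here $\sigma_a$ is a uniform sign, and $x_a$ is drawn from $p$ if $\sigma_a=1$ and from $q$ otherwise. This is a Poisson process. It suffices to bound expected sample sizes, since aborting at 100 times the expectation adds error at most $0.01$.

We use two standard facts about a Poisson process $\eta$ with finite intensity measure $\pi$ [LP17, Theorems 4.4 and 18.7].

- **Mecke's formula.** The expected sum of $F(z_1,\dots,z_j,\eta)$ over ordered tuples of distinct points of $\eta$ equals $\int \mathbb E F(z_1,\dots,z_j,\eta\cup\{z_1,\dots,z_j\})\,d\pi^j$.
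- **The Poincaré inequality.** For square-integrable $Z$, we have $\operatorname{Var}Z(\eta)\le\int\mathbb E\big(Z(\eta\cup\{z\})-Z(\eta)\big)^2d\pi(z)$.

A *dyadic interval of level $i\ge0$* is an interval $(a2^i,(a+1)2^i]$ with $a$ an integer.

**Lemma 3.** Consider at most $k$ disjoint intervals in $(0,N]$ with integer endpoints, and let $2^J\ge N/k$. These intervals can be partitioned into dyadic intervals of levels $0,\dots,J$, using at most $2k$ of each level in total.

*Proof.* Partition each interval $I$ into its maximal dyadic subintervals of level at most $J$. A part of level $i<J$ is the first or last level-$i$ interval inside $I$, since otherwise its sibling would lie in $I$. There are at most $N/2^J\le k$ parts of level $J$ in total. ∎

Cutting $(0,n]$ at $m-1$ independent samples from $\mu$ produces $m$ *cells*. Let $C(z)$ be the cell containing $z$.

**Lemma 4.**

(a) If $S$ is the union of $t$ consecutive cells with fixed indices, then $\mathbb E\mu(S)^2\le 2t^2/m^2$. In particular, $\mathbb E\sum_C\mu(C)^2\le2/m$.

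(b) For fixed $z$, we have $\mathbb E\mu(C(z))\le2/m$ and $\mathbb E\mu(C(z))^2\le8/m^2$.

*Proof.* The cell masses are uniform spacings, so $\mathbb E\mu(S)^2=t(t+1)/(m(m+1))$. This gives (a).

The part of $C(z)$ on a given side of $z$ has mass greater than $u$ with probability at most $(1-u)^{m-1}$. Its mass therefore has mean at most $1/m$ and second moment at most $2/m^2$. This gives (b). ∎

**Lemma 5.** Let $M$ be as in Theorem 1. Put $r=\min\{M,k\}$ and $H=M+\sqrt k/\varepsilon^2$.

(a) $k^{2/3}\le M\le k/\varepsilon$.

(b) If the first or second term attains the minimum in $M$ (*Case I*), then $M^2\varepsilon^2/(kL)\ge\sqrt r$. Otherwise (*Case II*), $M^3\varepsilon^3/k^2\ge\sqrt r$.

(c) $k^{2/3}\varepsilon^{-4/3}\log^{4/3}(2+H/k)=O(H)$.

*Proof.* Part (a) is immediate. In (b), the left side equals $\sqrt M$ for the first and third terms, and $\sqrt k$ for the second and fourth.

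For (c), suppose first that $H\le k$. Then the logarithm is $O(1)$ and $\varepsilon\ge k^{-1/4}$, so each of the four terms is at least $k^{2/3}\varepsilon^{-4/3}$. If $H>k$, then
$$k^{2/3}\varepsilon^{-4/3}=k^{1/3}(\sqrt k/\varepsilon^2)^{2/3}\le H\,(k/H)^{1/3},$$
and the factor $(k/H)^{1/3}$ absorbs the logarithm. ∎

## 3. Two statistics

**Lemma 6 (quadratic test).** Fix layers $\mathcal F_\ell$ and weights $w_\ell>0$, and put
$$\Delta=\sum_\ell w_\ell\sum_{S\in\mathcal F_\ell}\delta(S)^2.$$
Given $b,\theta>0$, there is a test using a labelled sample of rate $s=2000\,b/\theta$ with the following guarantee. If $\sum_\ell w_\ell\sqrt{\Phi(\mathcal F_\ell)}\le b$, it distinguishes $p=q$ from $\Delta\ge\theta$ with error at most $0.01$.

*Proof.* Let $S,T$ range over the members of all layers, with multiplicity, each carrying the weight of its layer. Define
$$\kappa(x,y)=\sum_Sw_S1_S(x)1_S(y),\qquad Z=\sum_{a\ne a'}\sigma_a\sigma_{a'}\kappa(x_a,x_{a'}).$$
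Let $V=\|\kappa\|_{L^2(\mu\otimes\mu)}$. The triangle inequality over layers gives $V\le b$. By Mecke's formula,
$$\mathbb EZ=s^2\Delta,\qquad \operatorname{Var}Z=2s^2V^2+4s^3\int\Big(\int\kappa(x,y)\,d\delta(y)\Big)^2d\mu(x).$$
By Cauchy–Schwarz, the last integral is
$$\sum_{S,T}w_Sw_T\,\delta(S)\delta(T)\,\mu(S\cap T)\le\Delta\Big(\sum_{S,T}w_Sw_T\,\mu(S\cap T)^2\Big)^{1/2}=\Delta V .$$
Reject if $Z\ge s^2\theta/2$. By Chebyshev's inequality, the error in either case is at most $8(b/s\theta)^2+16\,b/(s\theta)<0.01$. ∎

**Lemma 7 (adjacent pairs within bins).** Fix a partition $\mathcal B$ of the domain into intervals, called bins, and write $\Phi=\Phi(\mathcal B)$. Sort a labelled sample of rate $s$. Let $Z$ be the sum of $\sigma_a\sigma_{a+1}$ over consecutive points that lie in the same bin.

(a) $\operatorname{Var}Z\le9s^2\Phi$.

(b) If $p=q$, then $\mathbb EZ=0$.

(c) If there is a $(K,\alpha)$-witness each of whose intervals lies inside a bin, then
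$$\mathbb EZ\ge\frac{(s\alpha/2)^2}{s\sqrt{K\Phi}+4K^2/(s\alpha)} .$$

*Proof.* (a) Inserting a point changes $Z$ by at most 3. It does not change $Z$ if its bin was empty. A bin $B$ is nonempty with probability at most $s\mu(B)$. The Poincaré inequality therefore gives $\operatorname{Var}Z\le9\sum_B(s\mu(B))^2$.

(b) Change coordinates by $t=s\mu((0,x])$. Almost surely, this preserves the order of the points and their membership in bins. The points now form a unit-rate Poisson process on $[0,s]$. Given the points, the labels are independent with means $f(t)$, where $f$ is the density of the image of $s\delta$. In particular, $|f|\le1$.

Let $f_B$ be the restriction of $f$ to the image of $B$, extended by zero. Points at $t<u$ are consecutive with probability $e^{-(u-t)}$. Mecke's formula gives
$$\mathbb EZ=\sum_B\mathcal E(f_B),\qquad\text{where }\ \mathcal E(f)=\frac12\iint e^{-|t-u|}f(t)f(u)\,dt\,du .$$
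If $p=q$, then $f=0$, which proves (b).

(c) The Fourier transform of $\frac12e^{-|t|}$ is $1/(1+\omega^2)$. Hence $\mathcal E\ge0$. Plancherel and Cauchy–Schwarz also give
$$\Big(\int f_B\,g\Big)^2\le\mathcal E(f_B)\int(g^2+g'^2) \tag{2}$$
for every compactly supported Lipschitz function $g$.

Let $\tau=s\alpha/(2K)$. For a witness interval $I$ with image $[t_0,t_1]$, define
$$g_I(t)=\pm\min\{1,\ (t-t_0)/\tau,\ (t_1-t)/\tau\}\quad\text{on }[t_0,t_1],$$
and $g_I=0$ elsewhere. The sign is that of $\delta(I)$. Since $|f|\le1$ and $\int_{t_0}^{t_1}(1-|g_I|)\le\tau$, we have
$$\int fg_I\ge s|\delta(I)|-\tau,\qquad\int g_I^2\le s\mu(I),\qquad\int g_I'^2\le2/\tau .$$
Apply (2) in each bin $B$ with $g=\sum_{I\subseteq B}g_I$. Summing over bins with Cauchy–Schwarz gives
$$(s\alpha-K\tau)^2\le\mathbb EZ\cdot\Big(s\sum_I\mu(I)+\frac{2K}\tau\Big).$$
The witness intervals are disjoint subsets of bins, so $\sum_I\mu(I)\le\sqrt{K\sum_I\mu(I)^2}\le\sqrt{K\Phi}$. Substituting the value of $\tau$ proves (c). ∎

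## 4. The upper bound for the $\mathcal A_k$ distance

**Proposition 8.** Let $n,k\ge1$ and $0<\alpha\le1$. With error at most $0.02$, one can distinguish $p=q$ from the existence of a $(k,\alpha)$-witness with integer endpoints. The expected number of samples is
$$O\big(k^{2/3}\log^{4/3}(2+n/k)/\alpha^{4/3}+\sqrt k/\alpha^2\big).$$

If $\|p-q\|_{\mathcal A_k}\ge\varepsilon$, there is such a witness with $\alpha=\varepsilon/2$. So Proposition 8 and (1) give the upper bound in Theorem 2.

*Proof.* Set
$$J=\max\{0,\lceil\log_2(n/k)\rceil\},\quad m=\big\lceil(k(J+1)^2/\alpha^2)^{2/3}\big\rceil,\quad h=\max\{0,\lceil\log_2(m/k)\rceil\}.$$
Draw $m$ cells, numbered from left to right. Form two kinds of layers, each with an associated number $v$.

- **Position layers**, for $i=0,\dots,J$. The members are the sets $C\cap D$, where $C$ is a cell and $D$ is a level-$i$ dyadic interval. Put $v=\sqrt{2/m}$.
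- **Rank layers**, for $j=0,\dots,h$. The members are the unions of cells whose indices form a level-$j$ dyadic interval inside $(0,m]$. Put $v=\sqrt{2^{j+1}/m}$.

By Lemma 4(a), every layer satisfies $\mathbb E\Phi(\mathcal F_\ell)\le v_\ell^2$. Choose the weights $w_\ell=v_\ell^{-1/2}$ and put $G=\sum_\ell v_\ell^{1/2}$. The rank layers contribute a geometric series, and $2^h\le\max\{1,2m/k\}$. Hence
$$G=O\big((J+1)m^{-1/4}+k^{-1/4}\big).$$
We have $\mathbb E\sum_\ell w_\ell\sqrt{\Phi(\mathcal F_\ell)}\le G$. By Markov's inequality, this sum is at most $b=100\,G$ with probability at least $0.99$.

Now suppose that a witness exists. Each of its intervals $I$ consists of a run of whole cells and at most two partial cells $I\cap C$.

Apply Lemma 3 to the runs, viewed as intervals of indices. This partitions them using at most $2k$ members of each rank layer. Next apply Lemma 3 to the witness itself, and intersect each resulting dyadic interval with the at most two partial cells of its witness interval. This partitions the partial cells using at most $4k$ members of each position layer.

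The triangle inequality and Cauchy–Schwarz now give
$$\alpha^2\le\Big(\sum_\ell\frac{4k}{w_\ell}\Big)\Delta=4kG\Delta .$$
Apply Lemma 6 to a fresh sample with $\theta=\alpha^2/(4kG)$. Its rate is
$$O\Big(\frac{kG^2}{\alpha^2}\Big)=O\Big(\frac{k(J+1)^2}{\alpha^2\sqrt m}+\frac{\sqrt k}{\alpha^2}\Big)=O\Big(m+\frac{\sqrt k}{\alpha^2}\Big).\qquad∎$$

## 5. The upper bound for histograms

Assume that $\|p-\bar p\|_1\le\varepsilon/20$ and $\|q-\bar q\|_1\le\varepsilon/20$ for some $k$-histograms $\bar p,\bar q$. Put $\bar\mu=(\bar p+\bar q)/2$ and $\bar\delta=(\bar p-\bar q)/2$. Both are constant on a common partition into at most $2k$ intervals. They are within $\ell_1$ distance $\varepsilon/20$ of $\mu$ and $\delta$, respectively.

Let $M,r,H$ be as in Lemma 5, and let $A\ge1$ be a large absolute constant. Set
$$m=\lceil AM\rceil,\quad R=\lceil m/k\rceil,\quad J=\lceil\log_2(n/k)\rceil,\quad\alpha=\varepsilon/32,\quad\rho=2000Ar .$$

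**The tester.** Each step uses fresh samples.

1. Draw $m$ cells. Split each cell into $R$ bins of equal length. Call the resulting partition $\mathcal B$.
2. *Coarse test.* Run Proposition 8 on the distributions of the bin index. Use domain size $mR$ and witness parameters $(3k,\alpha)$.
3. *Fine test.*
   - In Case I, run Lemma 6 with unit weights on the layers $\mathcal F_i=\{B\cap D: B\in\mathcal B,\ D\text{ dyadic of level }i\}$, for $0\le i\le J$. Use $b=(J+1)\sqrt\rho/m$ and $\theta=\alpha^2/(6k)$.
   - In Case II, compute the statistic $Z$ of Lemma 7 with $s=m$. Reject if $Z\ge30\sqrt\rho$.
4. Accept if neither test rejects.

**Lemma 9 (few collisions).** With probability at least $0.99$, we have $m^2\Phi(\mathcal B)\le\rho$.

*Proof.* Lemma 4(a) gives $m^2\,\mathbb E\Phi(\mathcal B)\le2m\le4AM$. We now prove a second bound, in terms of $k$.

By Lemma 4(b), the cells containing one of the at most $2k$ breakpoints of $\bar\mu$ contribute at most $16k/m^2$ to $\mathbb E\Phi(\mathcal B)$.

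Let $e$ be the measure with density $|\mu-\bar\mu|$. For any other cell $C$ and any bin $B\subseteq C$,
$$\mu(B)\le\bar\mu(C)/R+e(B)\le\mu(C)/R+2e(C).$$
Hence $\sum_{B\subseteq C}\mu(B)^2\le\mu(C)^2/R+2\mu(C)e(C)$. Lemma 4(b) also gives
$$\mathbb E\sum_C\mu(C)e(C)=\int\mathbb E\mu(C(z))\,de(z)\le\frac2m\cdot\frac\varepsilon{20}.$$
Combining these estimates and using $\varepsilon M\le k$,
$$m^2\,\mathbb E\Phi(\mathcal B)\le16k+2m/R+\varepsilon m/5\le20Ak .$$
The two bounds together give $m^2\,\mathbb E\Phi(\mathcal B)\le20Ar$. Apply Markov's inequality. ∎

**Lemma 10 (locating the discrepancy).** Suppose $\|p-q\|_1\ge\varepsilon$. For every partition $\mathcal B$ into intervals, at least one of the following holds.

(i) There is a $(3k,\alpha)$-witness whose intervals are unions of bins.

(ii) There is a $(6k,\alpha)$-witness whose intervals have the form $B\cap D$, with $B\in\mathcal B$ and $D$ dyadic of level at most $J$.

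*Proof.* We have $\|\bar\delta\|_1\ge\varepsilon/2-\varepsilon/20=9\varepsilon/20$. Cut the pieces of $\bar\delta$ at the multiples of $2^J$. This gives at most $3k$ intervals with integer endpoints and length at most $2^J$.

Each of these contains a dyadic interval $D$ of at least a quarter of its length. Indeed, this is clear for length $1$. For length $u\ge2$, take the level $i$ with $2^i\le u/2<2^{i+1}$.

Since $\bar\delta$ is constant on each piece,
$$\sum_D|\delta(D)|\ge\frac14\cdot\frac{9\varepsilon}{20}-\frac\varepsilon{20}=2\alpha .$$
Each $D$ consists of a run of whole bins and at most two partial bins $B\cap D$. Either the runs or the partial bins carry total discrepancy at least $\alpha$. ∎

**Correctness.** Condition on a partition satisfying the conclusion of Lemma 9. In Case I, the hypothesis of Lemma 6 holds because $\Phi(\mathcal F_i)\le\Phi(\mathcal B)$. In Case II, we have $\operatorname{Var}Z\le9\rho$, so $|Z-\mathbb EZ|<30\sqrt\rho$ with probability at least $0.99$. Thus, if $p=q$, both tests accept except with probability at most $0.03$.

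Now let $\|p-q\|_1\ge\varepsilon$. If (i) holds, the coarse test rejects with probability at least $0.98$. Suppose instead that (ii) holds.

In Case I, Cauchy–Schwarz gives $\Delta\ge\alpha^2/(6k)=\theta$. So the fine test rejects with probability at least $0.99$.

In Case II, apply Lemma 7(c) with $K=6k$ and $s=m$. With implied constants independent of $A$, the denominator is at most
$$\sqrt{6k\rho}+\frac{144k^2}{m\alpha}=O\Big(\sqrt A\,k+\frac{k^2}{AM\varepsilon}\Big)=O\Big(\frac{\sqrt A\,k^2}{M\varepsilon}\Big),$$
where we used $M\varepsilon\le k$. By Lemma 5(b),
$$\mathbb EZ=\Omega\big(A^{3/2}M^3\varepsilon^3/k^2\big)=\Omega\big(A^{3/2}\sqrt r\big)=\Omega\big(A\sqrt\rho\big).$$
For large enough $A$, this is at least $60\sqrt\rho$. So the fine test rejects with probability at least $0.99$.

Including the failure of Lemma 9 and truncation of the sample size, the total error is at most $0.05$.

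**Sample size.** Step 1 uses $O(M)$ samples. Since $mR/k\le R^2$ and $R=O(1+H/k)$, the coarse test uses
$$O\big(k^{2/3}\varepsilon^{-4/3}\log^{4/3}(2+H/k)+\sqrt k/\varepsilon^2\big)=O(H)$$
samples, by Lemma 5(c). In Case I the fine test has rate
$$O(b/\theta)=O\big(kL\sqrt r/(M\varepsilon^2)\big)=O(M),$$
by Lemma 5(b). In Case II it has rate $m=O(M)$. This proves the upper bound in Theorem 1 on $[n]$.

## 6. Lower bounds

We now work on the discrete domain $[n]$.

The bound $\Omega(\sqrt k/\varepsilon^2)$ for both problems is Paninski's [Pan08], and we recall the argument. Split $[n]$ into $d=\lfloor k/2\rfloor$ pairs of intervals, and let $p,q$ be flat on each interval. Let $q$ give each interval mass $1/(2d)$. Let $p$ give the two intervals of pair $i$ the masses $(1\pm\varepsilon z_i)/(2d)$, with independent uniform signs $z_i$. For $s$ samples, the $\chi^2$ divergence of this mixture from $q^{\otimes s}$ satisfies
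$$1+\chi^2=\mathbb E\Big(1+\frac{\varepsilon^2}d\sum_i z_i\Big)^s\le e^{s^2\varepsilon^4/(2d)}.$$
So $s=\Omega(\sqrt k/\varepsilon^2)$ samples are necessary.

For bounded $k$, both $M$ and $M_{\mathcal A}$ are $O(\sqrt k/\varepsilon^2)$. We may therefore assume that $k$ exceeds a large absolute constant.

### 6.1 A general construction

A *gadget* on $[W]$ is a random pair $(P,Q)$ of distributions with disjoint supports, such that $(Q,P)$ has the same law as $(P,Q)$. Put
$$\nu=\frac{P+Q}2,\qquad\psi=\frac{P-Q}2,\qquad\Gamma(x,y)=\mathbb E[\psi(x)\psi(y)],\qquad\gamma=\sum_{x,y}|\Gamma(x,y)|>0 .$$

A *mask* is a random distribution $\xi$ on $[W]$, generated in one of two equally likely ways:

- $\xi=\nu$ for a fresh copy of the gadget;
- $\xi$ is the average of the point masses at $x$ and $y$, where $(x,y)$ is drawn from $|\Gamma|/\gamma$.

Fix positive integers $a,r,m$ with $(a+r)W<n$. Put $T=a+r$ and $\lambda=6\varepsilon m/a$. Divide the first $TW$ points of $[n]$ into $T$ blocks of length $W$. We define two random measures $\tilde p,\tilde q$, choosing independently in each block:

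- With probability $r/T$, it is a *mask block*. Here $\tilde p=\tilde q=\xi$.
- With probability $a/T$, it is a *signal block*. Here $(\tilde p,\tilde q)=(\lambda\nu,\lambda\nu)$ in the null ensemble, and $(\tilde p,\tilde q)=(\lambda P,\lambda Q)$ in the alternative ensemble.

On the remaining points, both measures are uniform with total mass $m$.

If there are $N$ signal blocks, both measures have total mass $\Lambda=\lambda N+(T-N)+m$. Let $p=\tilde p/\Lambda$ and $q=\tilde q/\Lambda$. Call the outcome *typical* if $a/2\le N\le2a$ and $T-N\le2r$.

Null pairs have $p=q$. If $r\le m$, typical alternative pairs satisfy
$$\|p-q\|_1=\frac{2\lambda N}\Lambda\ge\frac{2\lambda N}{\lambda N+3m}\ge\frac{2\varepsilon}{1+\varepsilon}\ge\varepsilon .$$

**Lemma 11.** There is an absolute constant $c_0>0$ with the following property. Suppose that $a,r\ge1000$, $r\le m$, $\lambda\le1$, and
$$a(\gamma\lambda^2+\lambda^3)\le c_0\sqrt r. \tag{3}$$
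Then no algorithm using at most $m/2$ samples from each distribution can accept every typical null pair and reject every typical alternative pair, each with probability at least $2/3$.

*Proof.* Observe independent Poisson processes with intensities $\tilde p$ and $\tilde q$, labelled $+1$ and $-1$. In each block, list the labelled points in uniformly random order. Let $F_0$ and $F_1$ be the laws of this list under the null and alternative ensembles.

Given the measures, a list $z=((x_i,\sigma_i))_{i\le h}$ has the following probability.

- In an alternative signal block, it is $e^{-2\lambda}\frac{\lambda^h}{h!}\prod_i(\nu(x_i)+\sigma_i\psi(x_i))$.
- In a null signal block, it is the same expression with $\psi$ replaced by $0$.
- In a mask block, it is $\frac{e^{-2}}{h!}\prod_i\xi(x_i)$.

Therefore
$$F_1(z)-F_0(z)=\frac aT\,e^{-2\lambda}\frac{\lambda^h}{h!}\,\mathbb E\Big[\prod_i\big(\nu(x_i)+\sigma_i\psi(x_i)\big)-\prod_i\nu(x_i)\Big].$$
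By the symmetry of the gadget, terms of odd degree in $\psi$ have mean zero. In particular, the difference vanishes for $h\le1$. We bound the other contributions to $\chi^2(F_1\|F_0)=\sum_z(F_1(z)-F_0(z))^2/F_0(z)$.

For $h=2$, the second kind of mask gives the lower bound on $F_0$ in
$$|F_1(z)-F_0(z)|\le\frac{a\lambda^2}{2T}|\Gamma(x_1,x_2)|,\qquad F_0(z)\ge\frac r{2T}\cdot\frac{e^{-2}}2\cdot\frac{|\Gamma(x_1,x_2)|}{4\gamma}.$$
Summing over positions and labels gives a contribution of at most $16e^2a^2\lambda^4\gamma^2/(rT)$.

For $h\ge3$, put $g(x)=\mathbb E\prod_i\nu(x_i)$, so that $\sum_xg(x)=1$. Using $|\psi|\le\nu$ and the first kind of mask,
$$|F_1(z)-F_0(z)|\le\frac{a(2\lambda)^h}{T\,h!}g(x),\qquad F_0(z)\ge\frac r{2T}\cdot\frac{e^{-2}}{h!}g(x).$$
There are $2^h$ labellings. So these lists contribute at most
$$\frac{2e^2a^2}{rT}\sum_{h\ge3}\frac{(8\lambda^2)^h}{h!}\le\frac{2e^{10}a^2\lambda^6}{rT}.$$

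By (3), $T\chi^2(F_1\|F_0)=O(c_0^2)$. The blocks are independent. The observations outside the blocks are independent of them and have the same law in both ensembles. Thus the full observations have $\chi^2$ divergence at most $e^{O(c_0^2)}-1$. For small $c_0$, their total variation distance is below $0.1$.

On the other hand, Chebyshev's inequality shows that the outcome is atypical with probability at most $4/a+1/r$. Since $\Lambda\ge m$, it also shows that one of the processes has fewer than $m/2$ points with probability at most $8/m$. These probabilities sum to at most $0.013$.

Given the measures and the numbers of points, the points are independent samples from $p$ and $q$. An algorithm as in the statement would therefore identify either ensemble with probability at least $0.65$. The total variation distance would then be at least $0.3$, a contradiction. ∎

### 6.2 The lower bound in Theorem 1

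**The gadget.** Let $J=\lfloor L\rfloor+1$ and $W=2^J\le4n/k$. Choose $j$ uniformly from $\{1,\dots,J\}$. Then choose a level-$j$ dyadic interval of $[W]$ uniformly. Let $P$ and $Q$ be uniform on its two halves, in random order.

Let $U_j$ be the law of two independent uniform points from a uniformly random level-$j$ dyadic interval. We have the identity
$$\psi\otimes\psi=\tfrac12(P\otimes P+Q\otimes Q)-\nu\otimes\nu .$$
Its expectation given $j$ is $U_{j-1}-U_j$. Averaging over $j$ telescopes to $\Gamma=(U_0-U_J)/J$. Hence $\gamma\le2/L$.

**The parameters.** Let $c>0$ be a small constant, and take
$$a=\lfloor k/11\rfloor,\qquad m=\lfloor cM\rfloor,\qquad r=\min\{m,a\}.$$
Then $TW\le8n/11<n$. By Lemma 5(a), $\lambda=O(c)\le1$, and $a,r\ge1000$ once $k$ is large.

Each block splits into at most five intervals on which both $p$ and $q$ are constant. So $p$ and $q$ are histograms on a common partition into at most $5T+1\le10a+1\le k$ intervals.

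It remains to check (3). The first two terms in the definition of $M$ give
$$a\gamma\lambda^2=O\Big(\frac{m^2\varepsilon^2}{kL}\Big)=O\big(\min\{c^{3/2}\sqrt m,\ c^2\sqrt k\}\big).$$
The last two terms give
$$a\lambda^3=O\Big(\frac{m^3\varepsilon^3}{k^2}\Big)=O\big(\min\{c^{5/2}\sqrt m,\ c^3\sqrt k\}\big).$$
So (3) holds for small $c$, and Lemma 11 gives $S_{\rm hist}=\Omega(M)$.

**Densities on $[0,1]$.** The lower bound follows by taking $n$ large and rescaling. For the upper bound, put $L=\infty$, so that only Case II occurs. That case never uses that the intervals $D$ are dyadic. In Lemma 10, take the intervals $D$ to be the pieces of $\bar\delta$ themselves. The rest of Section 5 is unchanged. This completes the proof of Theorem 1. ∎

### 6.3 The lower bound in Theorem 2

The pairs in Section 6.2 share a partition into at most $k$ intervals, so their $\mathcal A_k$ and $\ell_1$ distances agree. With Lemma 5(c), this gives $S_{\mathcal A}=\Omega(H)=\Omega(k^{2/3}/\varepsilon^{4/3})$, which settles the case of bounded $L$.

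We may thus assume that $L$ is large and that $M_{\mathcal A}\ge\sqrt k/\varepsilon^2$. The latter assumption has two consequences:

- $\varepsilon\ge k^{-3/8}$, and so $\varepsilon M_{\mathcal A}\le k^{4/5}\varepsilon^{-1/5}\le k$.
- $M_{\mathcal A}^{3/2}\le kL^2/\varepsilon^2\le\sqrt k\,L^2M_{\mathcal A}$, and so $M_{\mathcal A}\le kL^4$.

For a small constant $c>0$, take
$$a=\lfloor k/11\rfloor,\qquad r=m=\lfloor cM_{\mathcal A}\rfloor,\qquad W=\lfloor n/(2kL^4)\rfloor .$$
Then $TW<n$, $\lambda\le1$ and $\log W=\Theta(L)$. Also $a,r\ge1000$ for large $k$.

**The gadget** is a cyclic version of the one in [DKN17, Section 3.2]. Let $t=\frac12\ln(W/4)$. Independently and uniformly choose a point $u\in\mathbb R/W\mathbb Z$, a number $\ell\in[0,t]$ and a sign $b$. With $y$ uniform on $[0,t]$, let $P$ and $Q$ be the laws of
$$u+be^{\ell+y}\qquad\text{and}\qquad u-be^{\ell+y},$$
reduced to $(0,W]$ and rounded up.

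Before rounding, the two supporting arcs are separated by gaps of length at least 2. So $[W]$ splits into at most three intervals, on each of which $P$ or $Q$ vanishes. For a typical alternative pair, $[n]$ therefore splits into at most $4N+1\le k$ intervals on which $p-q$ does not change sign. Hence $\|p-q\|_{\mathcal A_k}=\|p-q\|_1\ge\varepsilon$.

By symmetry, $\Gamma=\frac12(\mathbb E[P\otimes P]-\mathbb E[P\otimes Q])$. Thus $\gamma$ is the total variation distance between these two laws of a pair of points. It suffices to bound this distance before rounding.

Under both laws, the first point is uniform on the circle and independent of the displacement between the points. The displacement is symmetric. Its absolute value is $e^\ell|e^y-e^{y'}|$ under the first law and $e^\ell(e^y+e^{y'})$ under the second.

Given $y,y'$, the logarithms of these two quantities are uniform on intervals of length $t$, offset by $\ln\coth(|y-y'|/2)$. The variable $|y-y'|$ has density at most $2/t$. Hence
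$$\gamma\le\frac2{t^2}\int_0^\infty\ln\coth(z/2)\,dz=O(1/L^2).$$
Finally,
$$a(\gamma\lambda^2+\lambda^3)=O\Big(\frac{m^2\varepsilon^2}{kL^2}+\frac{m^3\varepsilon^3}{k^2}\Big)=O\big(c^{3/2}\sqrt m\big).$$
So (3) holds for small $c$, and Lemma 11 gives $S_{\mathcal A}=\Omega(M_{\mathcal A})$. This completes the proof of Theorem 2. ∎
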